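\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,theorem}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{change}
\theoremheaderfont{\scshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theorembodyfont{\rmfamily}
\newtheorem{rema}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\newcommand{\prf}{\noindent\emph{Proof.\ }}
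\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\erem}{\hfill$\Box$}
\numberwithin{equation}{section}

\begin{document}

\title{Bounded Monoids, Fiber Functors and Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of M\"uger and Tuset, a $C^*$-tensor category with conjugates and irreducible unit comes from a discrete quantum group iff it has an absorbing monoid $Q$ whose module isomorphisms $n(X)Q\to Q\otimes X$ are unitary.

We show that for amenable categories unitarity can be replaced by a bound. It is enough that conjugation by these isomorphisms be uniformly bounded on $\End Q$, and this condition characterizes the regular monoids of discrete quantum groups. A variant holds in arbitrary categories for monoids with an invariant functional.

We then show that the unitarity hypothesis cannot simply be omitted. There are $C^*$-tensor categories with an absorbing monoid, hence with a fiber functor, which have no unitary fiber functor at all. One example is amenable and unitarily braided. In another the fiber functor preserves dimensions.
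\end{abstract}

\section{Introduction and related work}

\subsection{Our approach}

Let $\cC$ be a $C^*$-tensor category with conjugates and irreducible unit. By a \emph{fiber functor} we mean a linear strong tensor functor from $\cC$ to finite dimensional vector spaces. An \emph{embedding functor} is a fiber functor into Hilbert spaces which is $*$-preserving and has a unitary tensor structure. Tannaka duality \cite{Wor,MRT} says that $\cC$ is unitarily equivalent to the category $\Rep_f(A,\D)$ of finite dimensional $*$-representations of a discrete quantum group iff it has an embedding functor.

M\"uger and Tuset \cite{MT} turned this into an internal criterion. They consider the following conditions on a monoid $(Q,m,\eta)$ in the ind-completion $\hat\cC$:
\begin{itemize}
\item[(A1)] $\dim\Hom(\one,Q)=1$.
\item[(A2)] For each $X\in\cC$ there is an isomorphism $V_X:n(X)Q\to Q\otimes X$ of left $Q$-modules, with $n(X)$ finite.
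\item[(U)] The adjoint of every $Q$-module map $Q\to Q\otimes X$ is a $Q$-module map.
\end{itemize}
Condition (U) means that the $V_X$ can be chosen unitary. We call $Q$ \emph{absorbing} if it satisfies (A1) and (A2). The main theorem of \cite{MT} identifies the absorbing monoids satisfying (U) with the embedding functors, and with the regular monoids of discrete quantum groups.

Conditions (A1) and (A2) are algebraic and do not refer to the $*$-operation. One would like to know whether they suffice. They do if $\cC$ has finitely many irreducible objects \cite{CGGH}. We show that in general they do not, and we find the exact substitute for (U) when $\cC$ is amenable. This class of categories contains the finite ones and all those with a unitary braiding \cite{LR}.

Call an absorbing monoid \emph{bounded} if the $V_X$ can be chosen such that
\[ \sup_{X\ \mathrm{irreducible}}\ \|V_X^{-1}\circ(s\otimes\id_X)\circ V_X\|<\infty \]
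for every bounded $s\in\End Q$. No equation involving adjoints is imposed, the bound may be arbitrarily large, and the $V_X$ themselves may be unbounded. Our main result, Theorem \ref{t-main}, says that in an amenable category the bounded absorbing monoids are precisely the images of regular monoids under linear tensor equivalences. In particular, for amenable $\cC$ we obtain the equivalences
\[
\begin{array}{c}
\fbox{$\cC$ is unitarily equivalent to $\Rep_f(A,\D)$ for a discrete quantum group $(A,\D)$}\\[4pt]
\Updownarrow\\[2pt]
\fbox{$\cC$ has a bounded absorbing monoid}\\[4pt]
\Updownarrow\\[2pt]
\fbox{$\cC$ has a fiber functor whose comultiplication is bounded}
\end{array}
\]

The proof has two steps. First we twist the fiber functor of $Q$ by an autoequivalence of $\cC$ so that its tensor structure becomes uniformly bounded. This is a nonlinear problem in bounded cohomology, which we solve by a descent argument. Then we average the inner products repeatedly, and show that each averaging reduces the failure of unitarity by a fixed factor. The second step needs only an invariant functional on the monoid, so it also works in non-amenable categories.

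Theorem \ref{t-ex} shows that neither boundedness nor amenability can be removed from the main result. In particular, there are categories with an absorbing monoid which are not the representation category of any discrete quantum group. Two questions that we leave open are stated in Remark \ref{r-open}.

\subsection{Related work}

The correspondence of \cite{MT} has been extended to module categories and algebra objects \cite{DY,Nes,JP}, with compatibility with the $*$-operation as part of the definitions. The closest earlier results that dispense with such compatibility are the following two.

Carpi, Gaudio, Giorgetti and Hillier \cite{CGGH} prove that a rigid haploid algebra in $\cC$ is isomorphic to a Q-system, and Giorgetti, Yuan and Zhao \cite{GYZ} extend this to separable algebras. These algebras are objects of $\cC$, whereas an absorbing monoid lies in $\cC$ only if $\cC$ is finite. In that case our boundedness conditions are vacuous, and we recover the unitarizability of $Q$.

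Reutter \cite{Reu} proves that a linear tensor equivalence of semisimple $C^*$-tensor categories is the composite of a unitary equivalence and a positive autoequivalence; see also \cite{CGP}. His argument uses that the functor is an equivalence. We borrow from it the observation that the two factors in (\ref{e-LR}) commute. The case $K=1$ of Proposition \ref{p-comult} is essentially his argument.

Individual fiber functors that cannot be made unitary are well known. They exist on $\Rep SU(2)$, cf.\ \cite{Bic,EO}, which of course also has an embedding functor. The first two categories in Theorem \ref{t-ex} have none. Their construction uses the Temperley--Lieb description of $\Rep SU(2)$ and the twisting of associators by central cocycles, as in \cite{KW}.

Proposition \ref{p-sim} is an analogue for tensor structures of the theorem of Day and Dixmier on uniformly bounded representations \cite{Day,Dix}. Its proof follows the familiar pattern in which a Harnack inequality yields decay of oscillation. Lemma \ref{l-slide} plays the role of Johnson's virtual diagonal \cite{Joh}. Averaging by partial traces is also used in the theory of categorical Poisson boundaries \cite{NY}, and our cochains are those of Davydov and Yetter \cite{Dav,Yet}.

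\section{From Bounded to Unitary Tensor Structures}

\subsection{Fiber Functors and Metrics}

Throughout, $\cC$ is a $C^*$-tensor category with conjugates, direct sums, subobjects and $\End\one=\CC$. Except in the examples we take it to be strict. We fix a set $I\ni\one$ of representatives of the irreducible objects. We write $d$ for the intrinsic dimension and $\Tr_X$ for the standard trace on $\End X$, cf.\ \cite{LR}.

A natural transformation in one or several variables can be prescribed freely on $I$, and is determined by these values. Its norm is the supremum of the norms of its components. For $*$-functors this supremum can be computed on $I$.

Let $E$ be a fiber functor, with tensor structure $J_{X,Y}:E(X)\otimes E(Y)\to E(X\otimes Y)$. It is automatically faithful. We identify $E(\one)$ with $\CC$ and abbreviate $J(v\otimes u)$ to $vu$. This product is associative and has unit $1\in E(\one)$.

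\begin{defin}
A metric on $E$ is a family $g$ of inner products on the spaces $E(X)$ such that $E(t^*)=E(t)^*$ for all morphisms $t$, and such that $1\in E(\one)$ is a unit vector. We write $g(v)=\langle v,v\rangle_g$.
\end{defin}

Thus a metric is an arbitrary choice of inner products on the $E(X)$ with $\one\neq X\in I$. Given a metric, we denote by $B$ the $C^*$-algebra of bounded elements of $\Nat E=\prod_{X\in I}\End E(X)$. The \emph{comultiplication} of $E$ is given by
\[ \D(s)_{X,Y}=J_{X,Y}^{-1}\,s_{X\otimes Y}\,J_{X,Y},\qquad s\in\Nat E. \]
We call it \emph{bounded} if, for some metric and some $K$, we have $\|\D(s)\|\le K\|s\|$ for all $s\in B$. In that case $\D(s)_{Y,\cdot}$ lies in $\End E(Y)\otimes B$. An \emph{invariant functional} is then a bounded linear map $\omega:B\to\CC$ with $\omega(1)=1$ and
\begin{equation}\label{e-inv}
(\iota\otimes\omega)(\D(s)_{Y,\cdot})=\omega(s)\,1_{E(Y)}\qquad(s\in B,\ Y\in\cC).
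\end{equation}
We do not require $\omega$ to be positive.

\subsection{Averaging in Amenable Categories}

For finite $S\subset I$ put $|S|=\sum_{U\in S}d(U)^2$. For $Y\in\cC$, let $\partial_YS$ be the set of those $U\in I$ for which some $W\in I$ occurs in $Y\otimes U$ with exactly one of $U,W$ in $S$. This set is finite by Frobenius reciprocity.

\begin{defin}
$\cC$ is amenable if for every $Y\in\cC$ and $\ve>0$ there is a finite $S\subset I$ with $|\partial_YS|<\ve|S|$.
\end{defin}

This F{\o}lner condition is equivalent to the usual requirement that the fusion matrix of each $X$ have norm $d(X)$; see \cite{HI} and \cite[Theorem 3.3]{Kyed}. We only use the F{\o}lner condition.

In this subsection $\cC$ is amenable. We choose a net $(S_\lambda)$ with $|\partial_YS_\lambda|/|S_\lambda|\to0$ for all $Y$, and an ultrafilter containing its tails. For a bounded function $f$ from $I$ to a finite dimensional space we put
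\[ \Av_U f(U)=\lim_\lambda\ |S_\lambda|^{-1}\sum_{U\in S_\lambda}d(U)^2f(U). \]
For $U\in I$ let $\ol R_U:\one\to U\otimes\ol U$ be part of a standard solution of the conjugate equations. Then $r_U=d(U)^{-1/2}\ol R_U$ is an isometry.

\begin{lem}\label{l-slide}
Let $G$ be a $*$-functor from $\cC$ to itself or to finite dimensional Hilbert spaces. Let $\mu$ be a bounded natural endomorphism of $(W,W')\mapsto G(W\otimes W')$. For $Y\in\cC$ define elements of $\End G(Y)$ by
\begin{align*}
P_U(\mu)&=G(\id_Y\otimes r_U^*)\,\mu_{Y\otimes U,\ol U}\,G(\id_Y\otimes r_U),\\
P'_W(\mu)&=G(r_W^*\otimes\id_Y)\,\mu_{W,\ol W\otimes Y}\,G(r_W\otimes\id_Y).
\end{align*}
Then $\Av_UP_U(\mu)=\Av_WP'_W(\mu)$.
\end{lem}

\prf For $S\subset I$, let $\mu^S$ agree with $\mu$ when the first variable is in $S$, and vanish when it is in $I\setminus S$. Fix $U,W\in I$. Choose bases $(t_i)$ of $\Hom(W,Y\otimes U)$ and $(t'_i)$ of $\Hom(\ol U,\ol W\otimes Y)$ consisting of mutually orthogonal isometries. By Frobenius reciprocity, both
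\[ y_i=(t_i^*\otimes\id_{\ol U})(\id_Y\otimes\ol R_U)\qquad\mbox{and}\qquad y'_i=(\id_W\otimes t_i'^*)(\ol R_W\otimes\id_Y) \]
are bases of $\Hom(Y,W\otimes\ol U)$. Standardness gives
\[ \Tr_Y(y_i^*y_j)=\Tr_{Y\otimes U}(t_it_j^*)=d(W)\delta_{ij},\qquad
\Tr_Y(y_i'^*y'_j)=\Tr_{\ol W\otimes Y}(t'_it_j'^*)=d(U)\delta_{ij}. \]
The sum of $G(y^*)\mu_{W,\ol U}G(y)$ over an orthonormal basis does not depend on the basis. Together with naturality of $\mu$, this yields
\[ d(U)^2P_U(\mu^{\{W\}})=d(U)\sum_iG(y_i^*)\mu_{W,\ol U}G(y_i)=d(W)\sum_iG(y_i'^*)\mu_{W,\ol U}G(y'_i). \]
As $U$ and $i$ vary, the projections $t'_it_i'^*$ add up to $\id_{\ol W\otimes Y}$. So the sum of the right hand side over $U$ is $d(W)^2P'_W(\mu)$. Hence for finite $S$
\[ \sum_{U\in I}d(U)^2P_U(\mu^S)=\sum_{W\in S}d(W)^2P'_W(\mu). \]
If $U\notin\partial_YS$, then $P_U(\mu^S)$ equals $P_U(\mu)$ for $U\in S$ and is zero for $U\notin S$. Both $P_U(\mu^S)$ and $P_U(\mu)$ always have norm at most $\|\mu\|$. So the left hand side differs from $\sum_{U\in S}d(U)^2P_U(\mu)$ by at most $2\|\mu\|\,|\partial_YS|$. Now take $S=S_\lambda$, divide by $|S_\lambda|$ and pass to the limit. \qed

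\begin{cor}\label{c-omega}
Let $\cC$ be amenable, and let $E$ be a fiber functor with a metric for which $J$ and $J^{-1}$ are bounded. Then there is an invariant functional.
\end{cor}

\prf The vectors $e_U=J_{U,\ol U}^{-1}E(r_U)1$ and the functionals $f_U=E(r_U^*)J_{U,\ol U}$ are uniformly bounded, and $f_U(e_U)=1$. For $x\in\End E(U)$ put $\omega_U(x)=f_U((x\otimes1)e_U)$. Then $\omega(s)=\Av_U\omega_U(s_U)$ is a bounded functional on $B$ with $\omega(1)=1$.

Apply Lemma \ref{l-slide} to $G=E$ and $\mu_{W,W'}=J_{W,W'}(s_W\otimes1)J_{W,W'}^{-1}$. By naturality and associativity of $J$,
\[ P_U(\mu)=(\iota\otimes\omega_U)(\D(s)_{Y,U}),\qquad P'_W(\mu)=\omega_W(s_W)\,1_{E(Y)}. \]
This gives (\ref{e-inv}). \qed

By a \emph{cochain} we mean a natural family $a_{X,Y}\in\End(X\otimes Y)$. Its coboundary is
\[ (\delta a)_{X,Y,Z}=\id_X\otimes a_{Y,Z}-a_{X\otimes Y,Z}+a_{X,Y\otimes Z}-a_{X,Y}\otimes\id_Z. \]

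\begin{cor}\label{c-coh}
Let $\cC$ be amenable and let $a$ be a self-adjoint cochain, possibly unbounded, with $\|\delta a\|\le\kappa$. Then there is a self-adjoint cochain $b$ with $\delta b=\delta a$ and $\|b\|\le\kappa$.
\end{cor}

\prf Let $\tr_U(t)=(\id\otimes r_U^*)(t\otimes\id_{\ol U})(\id\otimes r_U)$ be the normalized partial trace. Put $c=\delta a$ and $b_{X,Y}=-\Av_U\tr_U(c_{X,Y,U})$. Then $b$ is self-adjoint and $\|b\|\le\kappa$. Being a coboundary, $c$ satisfies
\[ \id_X\otimes c_{Y,Z,U}-c_{X\otimes Y,Z,U}+c_{X,Y\otimes Z,U}-c_{X,Y,Z\otimes U}+c_{X,Y,Z}\otimes\id_U=0. \]
Lemma \ref{l-slide}, with $G=X\otimes Y\otimes-$ and $\mu_{W,W'}=c_{X,Y,W}\otimes\id_{W'}$, shows that
\[ \Av_U\tr_U(c_{X,Y,Z\otimes U})=-b_{X,Y}\otimes\id_Z. \]
Applying $\Av_U\tr_U$ to the five-term identity therefore gives $-\delta b+c=0$. \qed

\subsection{Construction of the Unitary Metric}

In the next result $\cC$ need not be amenable.

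\begin{prop}\label{p-sim}
Let $E$ be a fiber functor with a metric $g$ such that $K^{-1}\le J^*J\le K$. Assume that there is an invariant functional $\omega$. Then there is a metric $k$ with $K^{-1}g\le k\le Kg$ for which $J$ is unitary.
\end{prop}

\prf Norms, adjoints and the order of $B$ refer to $g$. Let $\cM$ be the set of metrics $h$ such that
\[ K^{-1}g(w)h(u)\le h(wu)\le Kg(w)h(u) \]
for all objects $X,U$ and all $w\in E(X)$, $u\in E(U)$. It contains $g$. Taking $u=1$ shows that $K^{-1}g\le h\le Kg$ for $h\in\cM$.

Every bounded functional on a $C^*$-algebra has the form $\omega=\langle\pi(\cdot)\xi,\zeta\rangle$, with $\pi$ a $*$-representation, $\|\xi\|=1$ and $\|\zeta\|=\|\omega\|$. So there is a state $\varphi$ on $B$ with
\begin{equation}\label{e-dom}
|\omega(y)|^2\le\|\omega\|^2\varphi(y^*y)\qquad(y\in B).
\end{equation}

We now define an averaging operation $T$ on $\cM$. For $h\in\cM$ and $v\in E(Y)$, the formula $\langle q_vu,u'\rangle_g=\langle vu,vu'\rangle_h$ defines a natural endomorphism $q_v$ of $E$. It satisfies $K^{-2}g(v)\le q_v\le K^2g(v)$. Put
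\[ (Th)(v)=\varphi(q_v)/\varphi(q_1). \]
This is a positive definite Hermitian quadratic form. It is a metric because $(E(t)v)u=E(t\otimes\id)(vu)$.

Fix $w\in E(X)$. Let $\Lambda(h)=[\alpha,\beta]$ be the smallest closed interval containing all ratios $h(wu)/h(u)$, where $U$ is any object and $0\ne u\in E(U)$. Substituting $vu$ for $u$ and using associativity, we get $\alpha q_v\le q_{wv}\le\beta q_v$. Thus $\Lambda(Th)\subset\Lambda(h)$. Since $w$ was arbitrary, it also follows that $Th\in\cM$. We claim that
\begin{equation}\label{e-osc}
\mathrm{length}\,\Lambda(Th)\le(1-\theta)\,\mathrm{length}\,\Lambda(h),\qquad\theta=\frac1{4K^4\|\omega\|^2}.
\end{equation}

We may assume $\alpha<\beta$. Define a natural endomorphism $x$ of $E$ by
\[ \langle xu,u\rangle_h=\frac{h(wu)-\alpha h(u)}{\beta-\alpha}. \]
With respect to $h$ we have $0\le x\le1$. As $h$ and $g$ are uniformly equivalent, $x\in B$. Since $\omega(x)+\omega(1-x)=1$, one of the two summands has modulus at least $1/2$.

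Suppose first that $|\omega(x)|\ge1/2$. Let $v\in E(Y)$ with $g(v)=1$, and put $y=(v^*\otimes1)\D(x)_{Y,\cdot}(v\otimes1)\in B$. Then $\omega(y)=\omega(x)$ by (\ref{e-inv}). Using $x\ge x^2$ with respect to $h$, we find for every $u$
\[ \langle x(vu),vu\rangle_h\ge h(x(vu))\ge K^{-1}g(x(vu))\ge K^{-2}\|\D(x)(v\otimes u)\|^2\ge K^{-2}g(yu). \]
This means that $q_{wv}-\alpha q_v\ge(\beta-\alpha)K^{-2}y^*y$. By (\ref{e-dom}) and $\varphi(q_v)\le K^2$,
\[ \varphi(q_{wv})-\alpha\varphi(q_v)\ge\frac{\beta-\alpha}{4K^2\|\omega\|^2}\ge\theta(\beta-\alpha)\varphi(q_v). \]
So $\Lambda(Th)\subset[\alpha+\theta(\beta-\alpha),\beta]$. If instead $|\omega(1-x)|\ge1/2$, the same computation with $1-x$ and $\beta q_v-q_{wv}$ gives $\Lambda(Th)\subset[\alpha,\beta-\theta(\beta-\alpha)]$. This proves (\ref{e-osc}).

The nested intervals $\Lambda(T^jg)$ therefore shrink to a point, which we call $k(w)$. Taking $u=1$ shows that $(T^jg)(w)\to k(w)$. So $k$ is a pointwise limit of elements of $\cM$. Hence it is a metric with $K^{-1}g\le k\le Kg$. By construction $k(wu)=k(w)k(u)$ for all $w$ and $u$. Polarizing in $w$ and then in $u$, we obtain
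\[ \langle wu,w'u'\rangle_k=\langle w,w'\rangle_k\langle u,u'\rangle_k. \]
Thus the invertible maps $J_{X,U}$ are unitary for $k$. \qed

\begin{rema}
1. The constant in the conclusion is optimal. For $\ZZ$-graded Hilbert spaces with the forgetful functor, give the line of degree $j$ the weight $K^{\mathrm{sgn}\,j}$. Then $K^{-1}\le J^*J\le K$, and the only uniformly equivalent metric making $J$ unitary is the standard one.

2. The representation category of a compact group $G$ is amenable. So Corollary \ref{c-omega} and Proposition \ref{p-sim} apply to every Drinfeld twist which is an invertible element of the group von Neumann algebra of $G\times G$. Such a twist is cohomologous to a unitary one, by a positive invertible element of the group von Neumann algebra of $G$. \erem
\end{rema}

\subsection{Bounded Comultiplications}

For an invertible cochain $z$ we put
\begin{equation}\label{e-LR}
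z^L_{X,Y,Z}=(z_{X,Y}\otimes\id_Z)\,z_{X\otimes Y,Z},\qquad z^R_{X,Y,Z}=(\id_X\otimes z_{Y,Z})\,z_{X,Y\otimes Z}.
\end{equation}
By naturality, $z_{X\otimes Y,Z}$ commutes with all of $\End(X\otimes Y)\otimes\id_Z$, and similarly on the right. This has the following consequences.
\begin{itemize}
\item The maps $z\mapsto z^L$ and $z\mapsto z^R$ preserve products, adjoints and positivity.
\item The \emph{cocycles}, i.e.\ the invertible cochains $\gamma$ with $\gamma^L=\gamma^R$, form a group. It contains $e^a$ whenever $\delta a=0$.
\item If $z$ is positive, then $\delta(\log z)=\log z^R-\log z^L$.
\end{itemize}
A cocycle satisfies $\gamma_{X,\one}=\gamma_{\one,X}=\gamma_{\one,\one}\id_X$. We call it \emph{normalized} if $\gamma_{\one,\one}=1$. A normalized cocycle is a tensor structure on the identity functor of $\cC$.

\begin{prop}\label{p-descent}
Let $\cC$ be amenable and let $z$ be a positive invertible cochain with $e^{-\kappa}z^L\le z^R\le e^\kappa z^L$. Then there is a cocycle $\gamma$ with $e^{-\kappa}\le\gamma^*z\gamma\le e^\kappa$.
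\end{prop}

\prf For every cocycle $\gamma$, the cochain $z_\gamma=\gamma^*z\gamma$ satisfies the same hypothesis as $z$. Since the logarithm is operator monotone, $\|\delta(\log z_\gamma)\|\le\kappa$.

Fix a finite non-empty $D\subset I\times I$ and put
\[ f(\gamma)=\max_{(X,Y)\in D}\|\log(z_\gamma)_{X,Y}\|,\qquad f_0=\inf_\gamma f(\gamma). \]
We claim that $f_0\le\kappa$. Let $0<\ve<1$ and choose $\gamma$ with $f(\gamma)\le f_0+\ve^2$. Put $a=\log z_\gamma$, and let $b$ be given by Corollary \ref{c-coh}. Then $\gamma'=\gamma\,e^{-\ve(a-b)/2}$ is a cocycle, and
\[ z_{\gamma'}=y^*e^{(1-\ve)a}y,\qquad\mbox{where}\quad y=e^{\ve a/2}e^{-\ve(a-b)/2}. \]
On $D$ we have $\|a\|\le f_0+1$ and $\|b\|\le\kappa$. So on $D$ we have $y^{\pm1}=1\pm\ve b/2+O(\ve^2)$, with a constant depending only on $f_0$ and $\kappa$. It follows that, on $D$,
\[ \log\|z_{\gamma'}^{\pm1}\|\le(1-\ve)f(\gamma)+2\log\|y^{\pm1}\|\le(1-\ve)f_0+\ve\kappa+O(\ve^2). \]
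Therefore $f_0\le f(\gamma')\le(1-\ve)f_0+\ve\kappa+O(\ve^2)$. This gives $f_0\le\kappa+O(\ve)$ and proves the claim.

For each $D$ and each $0<\ve<1$, choose a cocycle with $\|\log z_\gamma\|\le\kappa+\ve$ on $D$. These cocycles form a net, with $D$ increasing and $\ve$ decreasing. For fixed $X,Y\in I$ we eventually have
\[ \|\gamma_{X,Y}^{\pm1}\|^2\le e^{\kappa+1}\|z_{X,Y}^{\mp1}\|. \]
Hence, along an ultrafilter containing its tails, the net converges componentwise to an invertible cochain $\gamma$ with $\|\log z_\gamma\|\le\kappa$. Each instance of the equation $\gamma^L=\gamma^R$ involves only finitely many components, so the limit is a cocycle. \qed

\begin{prop}\label{p-comult}
Let $E$ be a fiber functor with a metric $g$ such that $\|\D(s)\|\le K\|s\|$ for all $s\in B$. Assume that $\cC$ is amenable or that $K=1$. Then there are a normalized cocycle $\gamma$ and a metric $k$, with $K^{-18}g\le k\le K^{18}g$, such that
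\[ J'_{X,Y}=E(\gamma_{X,Y}^{-1})J_{X,Y} \]
is a tensor structure on $E$ which is unitary for $k$.
\end{prop}

\prf Let $X,Y\in I$. Consider the operators $s_{X\otimes Y}$, $s\in B$, on
\[ E(X\otimes Y)=\bigoplus_{W\in I}\Hom(W,X\otimes Y)\otimes E(W). \]
They form a $*$-algebra $N$ whose commutant is $E(\End(X\otimes Y))$. Every unitary $u\in N$ comes from a unitary of $B$, so $\|J^{-1}u^{\pm1}J\|\le K$. With $p=(JJ^*)^{-1}$, this says that $K^{-2}p\le u^*pu\le K^2p$.

The average of $u^*pu$ over the unitary group of $N$ commutes with $N$. So it equals $E(z_{X,Y})$ for a positive invertible $z_{X,Y}\in\End(X\otimes Y)$. This defines a cochain $z$ with
\begin{equation}\label{e-z}
K^{-2}\le J_{X,Y}^*E(z_{X,Y})J_{X,Y}\le K^2,
\end{equation}
first for irreducible $X,Y$ and then, by naturality, for all $X,Y$.

Let $J^{(3)}=J_{X\otimes Y,Z}(J_{X,Y}\otimes1)=J_{X,Y\otimes Z}(1\otimes J_{Y,Z})$. Naturality of $J$ gives
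\[ E\big((z^L)^{1/2}\big)J^{(3)}=\big(E(z^{1/2}_{X\otimes Y,Z})J_{X\otimes Y,Z}\big)\big(E(z_{X,Y}^{1/2})J_{X,Y}\otimes1\big). \]
By (\ref{e-z}) we conclude that $K^{-4}\le J^{(3)*}E(z^L)J^{(3)}\le K^4$. The same holds for $z^R$. Since $E$ is a faithful $*$-functor,
\[ K^{-8}z^L\le z^R\le K^8z^L. \]

If $K=1$, then $z$ is a cocycle. Hence so is $\gamma=z^{-1/2}$, which is normalized. By (\ref{e-z}) we can take $k=g$.

If $\cC$ is amenable, Proposition \ref{p-descent} gives a cocycle with $K^{-8}\le\gamma^*z\gamma\le K^8$. As $z_{\one,\one}=1$, dividing by the scalar $\gamma_{\one,\one}$ gives a normalized cocycle with $K^{-16}\le\gamma^*z\gamma\le K^{16}$. Then $J'$ is a tensor structure on $E$, and (\ref{e-z}) yields $K^{-18}\le J'^*J'\le K^{18}$. Now apply Corollary \ref{c-omega} and Proposition \ref{p-sim} to $(E,J')$. \qed

\begin{rema}
Since $E(\gamma_{X,Y})$ commutes with $s_{X\otimes Y}$, the tensor structures $J$ and $J'$ have the same comultiplication. Thus the given $\D$ becomes a $*$-homomorphism once the involution of $B$ is changed by a bounded similarity. \erem
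\end{rema}

\section{On Bounded Monoids and Quantum Groups}

\subsection{From Monoids to Comultiplications}

We use the following results from \cite{MT}.
\begin{itemize}
\item[(F1)] An absorbing monoid $Q$ contains every irreducible object with finite multiplicity. It defines a fiber functor $E(X)=\Hom(\one,Q\otimes X)$ with
\[ J_{X,Y}(\phi\otimes\psi)=(m\otimes\id_{X\otimes Y})\circ(\id_Q\otimes\phi\otimes\id_Y)\circ\psi, \]
and $s\mapsto(s\otimes\id_X)_X$ is an isomorphism $\End Q\to\Nat E$. (Proposition 3.2, Remark 3.3, Lemma 3.6.)
\item[(F2)] Absorbing monoids with monoidally isomorphic fiber functors are isomorphic. (Lemma 3.7.)
\item[(F3)] The regular monoid of a discrete quantum group is absorbing and satisfies (U). Its fiber functor is monoidally isomorphic to the forgetful functor. (Remark 3.5, Lemma 3.9.)
\item[(F4)] Every embedding functor is the composite of a unitary tensor equivalence $\cC\to\Rep_f(A,\D)$, for some discrete quantum group $(A,\D)$, with the forgetful functor. (Theorem 3.10, proved in \cite{MRT}.)
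\end{itemize}

A decomposition of $Q$ into irreducibles determines adjoints for the morphisms between the objects $Q\otimes X$. It also determines norms, namely the suprema over the isotypic components, which may be infinite. We call this a \emph{$*$-structure} on $Q$. We always take $\eta$ to be an isometry, which only requires rescaling one summand.

The formula $\langle\phi,\psi\rangle=\psi^*\circ\phi$ then defines a metric on $E$. Every metric arises in this way, since $E(X)\cong\Hom(\ol X,Q)$ is a multiplicity space of $Q$ for $X\in I$.

\begin{defin}\label{d-bdd}
Let $Q$ be an absorbing monoid. We say that $Q$ has one of the following properties if it holds for some $*$-structure and some family of $Q$-module isomorphisms $V_Y:n(Y)Q\to Q\otimes Y$, $Y\in I$.
\begin{enumerate}
\item $Q$ is bounded if $\sup_Y\|V_Y^{-1}(s\otimes\id_Y)V_Y\|<\infty$ for every bounded $s\in\End Q$.
\item $Q$ is strongly bounded if $\sup_Y\|V_Y\|<\infty$ and $\sup_Y\|V_Y^{-1}\|<\infty$.
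\end{enumerate}
In the second case, an invariant functional on $Q$ is a bounded unital functional $\omega$ on the bounded endomorphisms of $Q$ which, applied entrywise, sends each matrix $V_Y^{-1}(s\otimes\id_Y)V_Y$ to $\omega(s)1_{n(Y)}$.
\end{defin}

\begin{lem}\label{l-dict}
An absorbing monoid is bounded iff its fiber functor has a bounded comultiplication. It is strongly bounded iff $J$ and $J^{-1}$ are bounded for some metric. In that case the two notions of invariant functional agree.
\end{lem}

\prf The module maps $Q\to Q\otimes Y$ are the morphisms $(m\otimes\id_Y)(\id_Q\otimes\phi)$ with $\phi\in E(Y)$. So a module map $V_Y:n(Y)Q\to Q\otimes Y$ corresponds to a linear map $T_Y:\CC^{n(Y)}\to E(Y)$. By (F1), the functor $\Hom(\one,-\otimes U)$ turns $V_Y$ into $J_{Y,U}(T_Y\otimes1)$. In particular $V_Y$ is invertible iff $T_Y$ is. The same functor turns $V_Y^{-1}(s\otimes\id_Y)V_Y$ into
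\begin{equation}\label{e-conj}
(T_Y^{-1}\otimes1)\,\D(s)_{Y,U}\,(T_Y\otimes1).
\end{equation}
The norm of a morphism is the supremum over $U\in I$ of the norms of these induced operators. Choosing $T_Y$ unitary proves both `if' statements, and (\ref{e-conj}) proves the last claim.

Let $Q$ be bounded. By the uniform boundedness principle there is a $K$ such that (\ref{e-conj}) has norm at most $K\|s\|$ for all $s,Y,U$. For $U=\one$ this says that conjugation by $T_Y^{-1}$ has norm at most $K$ on $\End E(Y)$. That is, $\|T_Y\|\|T_Y^{-1}\|\le K$. Hence $\|\D(s)\|\le K^2\|s\|$.

Similarly, if $\|V_Y^{\pm1}\|\le K$, then taking $U=\one$ gives $\|T_Y^{\pm1}\|\le K$. Hence $\|J^{\pm1}\|\le K^2$. \qed

For the examples we need the standard converse of (F1), cf.\ \cite[Remark 3.12]{MT}.

\begin{lem}\label{l-conv}
Every fiber functor is monoidally isomorphic to the fiber functor of an absorbing monoid.
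\end{lem}

\prf Extend $E$ to $\hat\cC$ and suppress $J$ from the notation. Let $Q=\bigoplus_{X\in I}E(X)^*\otimes X$, and let $\epsilon:E(Q)\to\CC$ be evaluation. For $Z\in\hat\cC$ and $X\in\cC$, the map
\[ \Hom(Z,Q\otimes X)\to\Hom(E(Z),E(X)),\qquad t\mapsto(\epsilon\otimes1)E(t), \]
is bijective. For $X=\one$ this holds by construction, and the general case follows by Frobenius reciprocity.

Let $m$ and $\eta$ correspond to $\epsilon\otimes\epsilon$ and $1$. The monoid axioms hold, since in each of them both sides have the same image under the bijection. For the same reason, the morphisms $Q\to Q\otimes X$ corresponding to $\epsilon(\cdot)\xi$, with $\xi\in E(X)$, are module maps. As $\xi$ runs through a basis they induce bijections $\Hom(Z,Q)^{\dim E(X)}\to\Hom(Z,Q\otimes X)$ for all $Z$. This proves (A2).

Taking $Z=\one$ gives (A1) and a natural isomorphism $\Hom(\one,Q\otimes X)\cong E(X)$. It is monoidal because $\epsilon\circ E(m)=\epsilon\otimes\epsilon$. \qed

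\subsection{Main Result}

We say that a tensor equivalence $\cC\to\Rep_f(A,\D)$ \emph{makes $Q$ regular} if its extension to $\hat\cC$ sends $Q$ to a monoid isomorphic to the regular monoid of $(A,\D)$.

\begin{thm}\label{t-main}
Let $\cC$ be a $C^*$-tensor category with conjugates and irreducible unit, and let $Q$ be a monoid in $\hat\cC$ satisfying (A1) and (A2).

1. Assume that $\cC$ is amenable. Then $Q$ is bounded if and only if there are a discrete quantum group $(A,\D)$ and a linear tensor equivalence $\cC\to\Rep_f(A,\D)$ making $Q$ regular. In this case $\cC$ is also unitarily equivalent to $\Rep_f(A,\D)$.

2. Assume that $Q$ is strongly bounded, and that $\cC$ is amenable or $Q$ has an invariant functional. Then there are a discrete quantum group $(A,\D)$ and a unitary tensor equivalence $\cC\to\Rep_f(A,\D)$ making $Q$ regular. Moreover, $Q$ satisfies (U) for a $*$-structure uniformly equivalent to the given one.
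\end{thm}

\prf Let $(E,J)$ be the fiber functor of $Q$.

1. Suppose that $Q$ is bounded. Lemma \ref{l-dict} and Proposition \ref{p-comult} give a normalized cocycle $\gamma$ and a metric for which $(E,E(\gamma^{-1})J)$ is an embedding functor. By (F4), this functor lifts to a unitary tensor equivalence $F:\cC\to\Rep_f(A,\D)$.

Let $G$ be the composite of the autoequivalence $(\id_\cC,\gamma)$ with $F$. Then $G$ followed by the forgetful functor is $(E,J)$. By (F3), the preimage of the regular monoid under $G$ is an absorbing monoid whose fiber functor is isomorphic to $(E,J)$. By (F2) it is isomorphic to $Q$.

Conversely, let $G$ be a linear tensor equivalence making $Q$ regular. By (F3) we may identify $E$ with $G$ followed by the forgetful functor. The Hilbert spaces $G(X)$, $X\in I$, define a metric on $E$, and $B$ becomes the algebra of bounded multipliers of $A$. The maps $J_{X,Y}$ are intertwiners. So $J_{X,Y}^{-1}s_{X\otimes Y}J_{X,Y}$ is the action of $s$ in the $*$-representation $G(X)\otimes G(Y)$, and it has norm at most $\|s\|$. Thus $Q$ is bounded by Lemma \ref{l-dict}. This direction does not use amenability.

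The last assertion holds by construction for the quantum group found above. It holds for any other choice of $(A,\D)$ because linearly tensor equivalent semisimple $C^*$-tensor categories are unitarily equivalent \cite[Corollary 2.4]{Reu}.

2. By Lemma \ref{l-dict}, $J$ and $J^{-1}$ are bounded. There is an invariant functional, either by assumption or by Corollary \ref{c-omega}. Proposition \ref{p-sim} gives a uniformly equivalent metric for which $(E,J)$ is an embedding functor. Now argue as in 1., with $\gamma=1$. For the new $*$-structure, unitary maps $T_Y$ in the proof of Lemma \ref{l-dict} give unitary $V_Y$. So (U) holds. \qed

Together with (F3) and Lemmas \ref{l-dict} and \ref{l-conv}, this gives the equivalences stated in the introduction.

\begin{cor}
For amenable $\cC$ the following are equivalent:
\begin{enumerate}
\item $\cC$ is unitarily equivalent to $\Rep_f(A,\D)$ for a discrete quantum group $(A,\D)$.
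\item $\cC$ has a bounded absorbing monoid.
\item $\cC$ has a fiber functor with bounded comultiplication.
\end{enumerate}
\end{cor}

\begin{rema}
1. In the first part of the theorem, the equivalence making $Q$ regular cannot always be chosen unitary. Take $\ZZ^2$-graded Hilbert spaces and twist the forgetful functor by the cocycle $2^{x_1y_2}$. The comultiplication does not change, so the monoid is bounded. But this positive cocycle is not symmetric, so no metric makes it unitary.

2. The hypotheses of the second part hold for the regular monoid of every amenable discrete quantum group. This includes the duals of the $q$-deformed compact Lie groups, whose representation categories are not amenable. \erem
\end{rema}

\subsection{Absorbing Monoids vs.\ Embedding Functors}

\begin{thm}\label{t-ex}
1. There is an amenable, unitarily braided category $\cC$, generated by one object, which has an absorbing monoid but no embedding functor.

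2. There is a finitely generated category $\cC$ which has an absorbing monoid with $n(X)=d(X)$ for all $X$, but no embedding functor.

3. There is a category $\cC$ which has, for every $K>1$, an absorbing monoid with $\|V_Y^{\pm1}\|\le K$ for all $Y\in I$ that is not made regular by any linear tensor equivalence.
\end{thm}

\prf By Lemma \ref{l-conv} it suffices to construct fiber functors instead of monoids. Note also that an embedding functor $E'$ satisfies
\begin{equation}\label{e-dim}
\dim E'(X)\le d(X).
\end{equation}
Indeed, it sends a standard solution of the conjugate equations for $X$ to a solution for $E'(X)$ with the same norms. We write $H$ for the two dimensional irreducible representation of $SU(2)$.

\smallskip
1. Let $\cI$ be the unitary braided Ising category. Its irreducibles are $\one,\psi,\sigma$, with $\sigma\otimes\sigma\cong\one\oplus\psi$. It is $\ZZ/2$-graded, with $\sigma$ odd. Its even part is the category of $\ZZ/2$-graded spaces with trivial associator, and so has a fiber functor.

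Let $\cC$ be the full tensor subcategory of $\Rep SU(2)\boxtimes\cI$ generated by $X=H\boxtimes\sigma$. It is unitarily braided. It is amenable, since the irreducibles of spin at most $N$ form F{\o}lner sets.

As a linear tensor category, $\Rep SU(2)$ is the additive and idempotent completion of the Temperley--Lieb category with loop value $-2$, cf.\ \cite{EO}. So a tensor functor $\Phi:\Rep SU(2)\to\cI$ is given by an object $Z$ and morphisms $\one\to Z\otimes Z\to\one$ which satisfy the two zigzag equations and have composite $-2$.

The object $\sigma$ has such a self-duality with composite $\lambda=\pm\sqrt2$. The space $\CC^2$ has one with composite $q+q^{-1}$, for any $q\neq0$. It is given by the vector $e_1\otimes e_2+q\,e_2\otimes e_1$ and the form $q^{-1}e_1^*\otimes e_2^*+e_2^*\otimes e_1^*$. Choosing $q$ with $(q+q^{-1})\lambda=-2$, we obtain $\Phi$ with $\Phi(H)=\CC^2\otimes\sigma$.

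The braiding of $\cI$ makes $Y\boxtimes Z\mapsto\Phi(Y)\otimes Z$ a tensor functor. It sends $X$ to $2(\one\oplus\psi)$, so it sends $\cC$ into the even part of $\cI$. Hence $\cC$ has a fiber functor.

Suppose $E'$ were an embedding functor. Since $d(X)=2\sqrt2$, (\ref{e-dim}) gives $\dim E'(X)\le2$. On the other hand, $X\otimes X\cong(\one\oplus S^2H)\boxtimes(\one\oplus\psi)$ has two invertible and two non-invertible irreducible summands. An object $Z$ with $\dim E'(Z)=1$ satisfies $Z\otimes\ol Z\cong\one$, and so is invertible. Therefore $(\dim E'(X))^2\ge6$, a contradiction.

\smallskip
2. Let $\tilde\Gamma\subset SL_2(\mathbb Q)$ be generated by $SL_2(\ZZ)$, $\mathrm{diag}(2,1/2)$ and $\mathrm{diag}(15,1/15)$. We first show that every unitary representation $\pi$ of $\tilde\Gamma$ of dimension at most two is trivial on $-1$.

Each of the two elementary matrices $u$ generating $SL_2(\ZZ)$ is conjugate in $\tilde\Gamma$ to $u^4$ and to $u^{225}$. So the maps $\zeta\mapsto\zeta^4$ and $\zeta\mapsto\zeta^{225}$ permute the spectrum of $\pi(u)$, which has at most two points. Every eigenvalue therefore satisfies $\zeta^{15}=1=\zeta^{225^2-1}$. The exponents are coprime, so $\pi(u)=1$. Hence $\pi(-1)=1$.

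Let $\Gamma=\tilde\Gamma/\{\pm1\}$. Choose a section $s:\Gamma\to\tilde\Gamma$ with $s(e)=1$, and write $s(x)s(y)=c(x,y)s(xy)$. The cocycle $c$ takes values in the center $\{\pm1\}$ of $SU(2)$.

Let $\cC$ be the category of finite dimensional $\Gamma$-graded unitary representations of $SU(2)$. Write $Y_x$ for a representation $Y$ placed in degree $x$. We use the usual tensor product, but let the associator on $Y_x\otimes Y'_y\otimes Y''$ be the action of $c(x,y)$ on $Y''$. The pentagon equation is the cocycle identity for $c$. This modifies the associator by signs depending only on the $(\Gamma\times\ZZ/2)$-grading. So $\cC$ is a finitely generated $C^*$-tensor category with conjugates, and $d$ is the vector space dimension.

Every representation of $SU(2)$ extends holomorphically to $SL_2(\CC)$. Equip the forgetful functor with $J(\xi\otimes\xi')=\xi\otimes s(x)\xi'$, for $\xi$ of degree $x$. On a triple product, the two composites of $J$ are
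\[ 1\otimes s(x)\otimes s(xy)\qquad\mbox{and}\qquad1\otimes s(x)\otimes s(x)s(y). \]
They differ exactly by the associator. So we have a fiber functor, and it preserves dimensions.

Suppose $E'$ were an embedding functor, and write its tensor structure as a product. For each $x$ choose a unit vector $l_x$ in the line $E'(\one_x)$. Since $\one_x\otimes H_e=H_x=H_e\otimes\one_x$, there is a unitary $t(x)$ on $E'(H_e)$ with $l_x\xi=(t(x)\xi)l_x$. The associator is trivial whenever $SU(2)$ acts trivially on the third factor. Hence
\[ c(x,y)\,(l_xl_y)\xi=l_x(l_y\xi)=l_x\big((t(y)\xi)l_y\big)=\big(l_x(t(y)\xi)\big)l_y=\big(t(x)t(y)\xi\big)(l_xl_y). \]
As $l_xl_y$ is a multiple of $l_{xy}$, this gives $t(x)t(y)=c(x,y)t(xy)$. So $\pm s(x)\mapsto\pm t(x)$ is a unitary representation of $\tilde\Gamma$ in which $-1$ acts as $-1$. By (\ref{e-dim}) its dimension is one or two, a contradiction.

\smallskip
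3. Let $\Sigma$ be the fundamental group of a closed oriented surface of genus two. The signed area of hyperbolic triangles defines a bounded normalized real $2$-cocycle $b$ on $\Sigma$ which is not a coboundary.

Let $\cC$ be the category of finite dimensional $(\Sigma\times\Sigma)$-graded Hilbert spaces equipped with a unitary involution that maps degree $(x,x')$ to degree $(x',x)$. For $\tau>0$, equip the forgetful functor $E$ with
\[ J(v\otimes u)=e^{\tau b(x,y)}\,v\otimes u,\qquad\deg v=(x,x'),\quad\deg u=(y,y'). \]
For small $\tau$ we have $\|J^{\pm1}\|\le K$. The proof of Lemma \ref{l-dict} then gives $V_Y$ with $\|V_Y^{\pm1}\|\le K$.

Suppose that some equivalence made the corresponding monoid regular. By the proof of Theorem \ref{t-main}, $\D$ would be contractive for some metric $k$. By the case $K=1$ of Proposition \ref{p-comult}, $E(\gamma^{-1})J$ would then be unitary for $k$, for some cocycle $\gamma$.

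For $x\ne e$ let $X_x$ be the irreducible object with basis $v_x,v'_x$ of degrees $(x,e)$ and $(e,x)$, exchanged by the involution. If $x,y,xy\neq e$, then $X_{xy}$ occurs exactly once in $X_x\otimes X_y$, as the span of $v_x\otimes v_y$ and $v'_x\otimes v'_y$. So $\gamma$ acts on it by a scalar, and for some $\lambda>0$
\[ k(v_x)k(v_y)=\lambda e^{2\tau b(x,y)}k(v_{xy}),\qquad k(v'_x)k(v'_y)=\lambda k(v'_{xy}). \]
Put $f(x)=\log(k(v_x)/k(v'_x))$ and $f(e)=0$. Then the normalized cocycle
\[ b'(x,y)=2\tau b(x,y)-f(x)-f(y)+f(xy) \]
vanishes whenever $xy\ne e$. For $y\neq e,x$, the cocycle identity also gives
\[ b'(x,x^{-1})=b'(x^{-1},y)+b'(x,x^{-1}y)=0. \]
So $b'=0$ and $b$ is a coboundary, a contradiction. \qed

\begin{rema}\label{r-open}
1. By \cite[Corollary 2.4]{Reu}, the categories in the first two parts are not even linearly tensor equivalent to the representation category of a discrete quantum group.

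2. The first example is amenable but has $n\ne d$. The second has $n=d$ but is not amenable. We do not know whether an amenable category with an absorbing monoid satisfying $n=d$ must have an embedding functor.

3. The third example shows that Theorem \ref{t-main} fails without amenability or an invariant functional, however close the bound is to $1$. That category does have another monoid satisfying (U). We do not know whether every non-amenable category with a bounded absorbing monoid has one. \erem
\end{rema}

\end{document}
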